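# A short proof of the Chen–Fukushima classification of reflections at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Fukushima showed that the symmetric conservative diffusion extensions of a time-changed reflecting Brownian motion, on a domain with $N$ Liouville branches, are classified by the partitions of the $N$ ends. We give a short proof that uses cutoff functions in place of harmonic functions. It needs no boundary theory, no many-point extension theorem, no energy image density theorem and no representation theorem for equivalent Dirichlet spaces. It also makes the quasi-homeomorphism in the theorem explicit.

## 1. The theorem

### Setting

For a domain $U\subset\mathbb R^d$, put
$$\mathrm{BL}(U)=\{u\in L^2_{\rm loc}(U):|\nabla u|\in L^2(U)\},\qquad \mathcal D(u,v)=\tfrac12\int_U\nabla u\cdot\nabla v\,dx .$$
We write $\mathcal D(u)=\mathcal D(u,u)$, and likewise for other forms. The space $H^1_e(U)\subset \mathrm{BL}(U)$ consists of the finite a.e. limits of $\mathcal D$-Cauchy sequences in $H^1(U)$. A Lipschitz domain $U$ is a *Liouville domain* if its reflecting Brownian motion is transient and $\mathrm{BL}(U)=H^1_e(U)\oplus\mathbb R$.

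As in [CF18], fix a Lipschitz domain $D\subset\mathbb R^d$, $d\ge3$, such that for some ball $B_r$ about the origin,
$$D\setminus\overline{B_r}=C_1\cup\dots\cup C_N .$$
Here the $C_j$ are Lipschitz Liouville domains with disjoint closures.

Let $Z$ be the reflecting Brownian motion on $\overline D$ constructed in [FT]. It is conservative, starts from every point, and has absolutely continuous transition probabilities. It is transient, since it is irreducible and $1\notin H^1_e(C_1)$ implies $1\notin H^1_e(D)$.

Let $f$ be a strictly positive, bounded, integrable function on $\overline D$, and put $m=f\,dx$. Let $X$ be the time change of $Z$ by $\int_0^tf(Z_s)\,ds$. Its lifetime is $\zeta=\int_0^\infty f(Z_s)\,ds$. By [FOT, §6.2], its Dirichlet form on $L^2(\overline D;m)$ is the regular form
$$(\mathcal D,\mathcal F^0),\qquad \mathcal F^0=H^1_e(D)\cap L^2(m),$$
whose extended Dirichlet space is $H^1_e(D)$.

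Transience gives $\zeta<\infty$ and $|Z_t|\to\infty$ almost surely, from almost every starting point [CF12, Proposition 2.1.3 and §3.5]. Both events are shift invariant, so by absolute continuity they hold almost surely from every starting point. The path therefore eventually stays in one branch $\overline{C_J}$. For $A\subset\{1,\dots,N\}$, put
$$\varphi_A(x)=\mathbf P_x(J\in A).$$

An **extension** of $X$ is an $m$-symmetric conservative diffusion $Y$ (a right process with continuous paths) on a Lusin space $E$, such that:

- $E$ contains $\overline D$ as an open subspace, and $m(E\setminus\overline D)=0$;
- $Y$ killed on leaving $\overline D$ has the law of $X$.

For a partition $\Pi$ of $\{1,\dots,N\}$, let $E^\Pi=\overline D\cup\{\partial_A:A\in\Pi\}$ be the compactification in which $\partial_A$ is the point at infinity of $\bigcup_{j\in A}\overline{C_j}$. The potential-theoretic terms in the statement are recalled in §2.

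**Theorem.**

**(a)** *For each partition $\Pi$ there is an extension $X^\Pi$ on $E^\Pi$, unique in law. Its Dirichlet form is regular and recurrent. Its extended Dirichlet space is*
$$H^1_e(D)\oplus\operatorname{span}\{\varphi_A:A\in\Pi\},$$
*with the form $\mathcal D$. In particular, this space does not depend on $f$.*

**(b)** *Every extension $Y$ has the same Dirichlet form on $L^2(m)$ as $X^\Pi$, for exactly one $\Pi$. Hence $Y$ and $X^\Pi$ have the same finite-dimensional distributions under every initial measure $g\cdot m$ with $0\le g\in L^2(m)$.*

**(c)** *For these $Y$ and $\Pi$, there are distinct points $e_A\in E\setminus\overline D$, $A\in\Pi$, such that $E_0=\overline D\cup\{e_A:A\in\Pi\}$ has polar complement. The bijection*
$$q:E_0\to E^\Pi,\qquad q|_{\overline D}=\mathrm{id},\qquad q(e_A)=\partial_A,$$
*is a quasi-homeomorphism. Started at any $y\in E_0$, the process $Y$ stays in $E_0$, and $q(Y)$ has the law of $X^\Pi$ started at $q(y)$.*

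### Previous work and what is new

The classification is due to Chen and Fukushima: [CF09] treats one end, and [CF18, Theorem 5.1 and (5.2)–(5.3)] treats the general case. See also [Fu]. I know of no different proof for $N\ge2$.

What is new here is the proof. The table compares it with the original.

| Task | In [CF18] | Here |
|---|---|---|
| The domain of the form lies in $\mathrm{BL}(D)$ | Reflected Dirichlet spaces and the boundary theorem [CF12, 7.1.6] | Inequality (6) |
| There is no energy at infinity | Limits along paths, quasi-supports, and the Bouleau–Hirsch theorem | Identity (7) |
| Existence, uniqueness and form of $X^\Pi$ | Many-point extension theorems [CF12, 7.7.3–7.7.4] | A regular form, and part (c) |
| Values of $\varphi_A$ at the ends | Processes on the branches and a martingale argument | One projection |
| Identification of the state space | Equivalence theorem for regular representations [FOT, A.4.2] | The explicit map $q$ |

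The statement is also slightly sharper than in [CF18]. The forms are regular rather than only quasi-regular, and (c) has no exceptional starting points in $E_0$.

Several ingredients have precedents. Lemma 1 uses the cutoff argument of [CF09, Proposition 3.6] and [CF18, Proposition 2.2]. Existence through a regular form is the method of [CF09] for one end. Inequality (6) is the classical energy measure bound [FOT, §3.2], used in the spirit of Schmidt [S]. Treating the difference of two forms as a form on the boundary is familiar from [AW] and [KLSSW]. The versions needed here are proved below.

## 2. Standard facts

We use the following textbook facts, none of which concerns the classification of extensions.

**(F0) Sobolev spaces.** Both $\mathrm{BL}(U)$ and $H^1_e(U)$ are stable under $u\mapsto\Phi\circ u$ for Lipschitz $\Phi$ with $\Phi(0)=0$. Suppose a sequence $u_n$ in one of these spaces has bounded energy and converges a.e. to a finite function $u$. Then $u$ lies in the same space, and $\mathcal D(u)\le\liminf\mathcal D(u_n)$. This follows from the Poincaré inequality on balls and the Banach–Saks theorem.

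Now let $Y$ be a conservative diffusion on a Lusin space, symmetric for a finite measure $m$. Let $p_t$ be its transition operators. Its Dirichlet form $(\mathcal E,\mathcal F)$ satisfies
$$\mathcal E(u,v)=\lim_{t\downarrow0}\frac1{2t}\,\mathbf E_m\big[(u(Y_t)-u(Y_0))(v(Y_t)-v(Y_0))\big].\tag{1}$$
We have $1\in\mathcal F$ and $\mathcal E(1)=0$. The bounded elements of $\mathcal F$ form an algebra $\mathcal F_b$. The extended Dirichlet space $\mathcal F_e$ is stable under composition with Lipschitz functions, and $\mathcal F=\mathcal F_e\cap L^2(m)$. Each element of $\mathcal F_e$ is a limit, a.e. and in energy, of elements of $\mathcal F_b$.

A *nest* is an increasing sequence of closed sets $K_n$ such that the elements of $\mathcal F$ vanishing a.e. outside some $K_n$ are dense in $\mathcal F$. The termwise intersection of two nests is a nest. A set is *polar* if it misses $\bigcup_nK_n$ for some nest, and *q.e.* means outside a polar set. Polar sets are $m$-null. A function is *quasi-continuous* if its restriction to each member of some nest is continuous. A *quasi-homeomorphism* maps the members of a nest homeomorphically onto the members of a nest.

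**(F1) Quasi-regularity** [CF12, §1.3 and Theorem 1.5.3]. There is a nest of compact sets. Each $u\in\mathcal F$ has a Borel quasi-continuous version $\tilde u$, and countably many of these separate the points outside a polar set. Quasi-continuous functions that agree a.e. on an open set agree q.e. there. For bounded Borel $g$ and $t>0$, the function $p_tg$ is quasi-continuous.

**(F2) Paths** [CF12, §3.1 and Theorem A.2.15]. Given a nest $(K_n)$, every polar set is contained in a Borel polar set $S$ with the following property. Started outside $S$, the process almost surely never visits $S$, and on each bounded time interval it stays in some $K_n$.

**(F3) Killing** [CF12, Theorems 3.3.8 and 3.4.8]. For a Borel set $G$, put
$$\tau_G=\inf\{t\ge0:Y_t\notin G\},\qquad \mathcal F_G=\{u\in\mathcal F:\tilde u=0\text{ q.e. outside }G\}.$$
For $u\in\mathcal F_b$, the function $H_Gu(y)=\mathbf E_y[\tilde u(Y_{\tau_G});\tau_G<\infty]$ is $\mathcal E$-orthogonal to $\mathcal F_G$, and $u-H_Gu\in\mathcal F_G$. If $G$ is open, then $Y$ killed at $\tau_G$ has Dirichlet form $(\mathcal E,\mathcal F_G)$.

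Facts (F2) and (F3) are usually stated for regular forms. They hold here by the standard transfer [CF12, Theorems 1.4.3 and 3.1.13].

**(F4) Regular forms** [FOT, Theorems 7.2.2, 4.2.8 and 4.4.3]. A regular local Dirichlet form with $1\in\mathcal F$ and $\mathcal E(1)=0$ is the form of a conservative diffusion. Two Hunt processes with the same regular form have the same law from q.e. starting point. For a regular form and an open set $G$, the space $\mathcal F_G$ is the closure of $\mathcal F\cap C_c(G)$, and a subset of $G$ is polar for $\mathcal F_G$ exactly when it is polar for $\mathcal F$.

We need locality in the form
$$\mathcal E(u,v)=0\qquad\text{if } u,v\in\mathcal F_b\text{ and }uv=0.\tag{2}$$
To see this, take $G=\{\tilde u=0\}$, so that $v\in\mathcal F_G$. By (F2), $t\mapsto\tilde u(Y_t)$ is continuous from q.e. starting point. Hence $H_Gu=\tilde u$ q.e., and (F3) gives (2).

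## 3. Values at the ends

For $u\in\mathrm{BL}(D)$, let $b_j(u)$ be the unique constant with $u|_{C_j}-b_j(u)\in H^1_e(C_j)$. This defines a linear map $b:\mathrm{BL}(D)\to\mathbb R^N$. For every Lipschitz function $\Phi$,
$$b_j(\Phi\circ u)=\Phi(b_j(u)).\tag{3}$$
Indeed, apply (F0) on $C_j$ to $u-b_j(u)$ and the function $t\mapsto\Phi(t+b_j(u))-\Phi(b_j(u))$.

Fix $\eta\in C_c^\infty(\mathbb R^d)$ with $\eta=1$ on $B_{r+1}$. For $A\subset\{1,\dots,N\}$, define the cutoff function
$$\chi_A=(1-\eta)\sum_{j\in A}\mathbf 1_{\overline{C_j}}\quad\text{on }\overline D.$$
It is bounded and smooth, and its gradient is bounded with bounded support. Clearly
$$b(\chi_A)=\mathbf 1_A,\qquad \chi_A\chi_{A^c}=0,\qquad \chi_A=1-\eta-\chi_{A^c}.\tag{4}$$

**Lemma 1.** $\ker b=H^1_e(D)$.

*Proof.* If $u\in H^1_e(D)$, restricting an approximating sequence to $C_j$ gives $b_j(u)=0$.

Conversely, let $b(u)=0$. By (3), the truncations $(-k)\vee u\wedge k$ also lie in $\ker b$. So by (F0) we may assume $|u|\le k$. Choose $g_{j,n}\in H^1(C_j)$ of bounded energy, converging a.e. to $u|_{C_j}$, and truncate them so that $|g_{j,n}|\le k$. The functions
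$$\eta u+\sum_j\chi_{\{j\}}\,g_{j,n}\in H^1(D)$$
converge a.e. to $u$, and have bounded energy by the product rule. By (F0), $u\in H^1_e(D)$. ∎

Let $V_\Pi\subset\mathbb R^N$ be the space of vectors that are constant on each block of $\Pi$. Define $\mathcal B^\Pi=b^{-1}(V_\Pi)$ and $\mathcal F^\Pi=\mathcal B^\Pi\cap L^2(m)$. Since $m$ is finite, Lemma 1 and (4) give
$$\mathcal B^\Pi=H^1_e(D)\oplus\operatorname{span}\{\chi_A:A\in\Pi\},\qquad \mathcal F^\Pi=\mathcal F^0\oplus\operatorname{span}\{\chi_A:A\in\Pi\}.\tag{5}$$
The space $\mathcal F^\Pi$ determines $\Pi$, because $b(\mathcal F^\Pi)=V_\Pi$.

## 4. The Dirichlet form of an extension

**Proposition 2.** *Let $(\mathcal E,\mathcal F)$ be the Dirichlet form of an extension $Y$. Then $\mathcal F_e=\mathcal B^\Pi$ for some partition $\Pi$, and $\mathcal E=\mathcal D$ on this space. In particular, $\mathcal F=\mathcal F^\Pi$.*

*Proof.* By (F3), $\mathcal F_{\overline D}=\mathcal F^0$, and $\mathcal E=\mathcal D$ on this space. Consequently $H^1_e(D)\subset\mathcal F_e$, and $\mathcal E=\mathcal D$ on $H^1_e(D)$.

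**Step 1: $\mathcal F_e\subset\mathrm{BL}(D)$ and $\mathcal D\le\mathcal E$.** Let $u\in\mathcal F_b$. Take $\psi,\theta\in C_c^\infty(\mathbb R^d)$ with $0\le\psi\le1$ and $\theta=1$ on $\operatorname{supp}\psi$. Their restrictions to $\overline D$ lie in $\mathcal F^0=\mathcal F_{\overline D}$, and hence so does $w=\theta u$. In particular, $u$ is locally in $H^1$. Using in turn the product rule, (2) and (1),
$$
\begin{aligned}
\tfrac12\int_D\psi|\nabla u|^2dx
&=\mathcal D(w,\psi w)-\tfrac12\mathcal D(w^2,\psi)\\
&=\mathcal E(u,\psi u)-\tfrac12\mathcal E(u^2,\psi)\\
&=\lim_{t\downarrow0}\frac1{2t}\,\mathbf E_m\Big[\frac{\psi(Y_0)+\psi(Y_t)}2\,\big(u(Y_t)-u(Y_0)\big)^2\Big]\le\mathcal E(u).
\end{aligned}\tag{6}
$$
Letting $\psi\uparrow1$ proves the claim on $\mathcal F_b$. It extends to $\mathcal F_e$ by (F0).

**Step 2: the partition.** Let $V=b(\mathcal F_e)$. Define $\Pi$ by putting $j$ and $k$ in the same block when $v_j=v_k$ for all $v\in V$. Then $V\subset V_\Pi$.

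A real vector space is not a finite union of proper subspaces, so some $v\in V$ takes distinct values on distinct blocks. Every vector in $V_\Pi$ is then of the form $(\Phi(v_j))_j$ with $\Phi$ Lipschitz, and so lies in $V$ by (3). Thus $V=V_\Pi$. Since $\mathcal F_e$ contains $\ker b$, we get $\mathcal F_e=\mathcal B^\Pi$.

**Step 3: $\mathcal E=\mathcal D$.** By Step 1, the form $Q=\mathcal E-\mathcal D$ is nonnegative on $\mathcal F_e$. By Cauchy–Schwarz, $Q(u)=0$ implies $Q(u,\cdot)=0$. This applies to $u=1$ and to every $u\in H^1_e(D)$, including $\eta$. For $A\in\Pi$, (4) gives
$$Q(\chi_A)=Q(\chi_A,1)-Q(\chi_A,\eta)-Q(\chi_A,\chi_{A^c})=0,\tag{7}$$
where the last term vanishes by (2) and the locality of $\mathcal D$. By (5), $Q=0$. ∎

## 5. Existence, and proof of (b)

Fix a partition $\Pi$. For $A,B\in\Pi$, setting $\chi_A(\partial_B)=\delta_{AB}$ extends $\chi_A$ continuously to $E^\Pi$.

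**The form.** The form $(\mathcal D,\mathcal F^\Pi)$ on $L^2(E^\Pi;m)$ is closed, because by (5) its domain is the sum of a complete space and a finite-dimensional one. It is Markovian by (3), and it is clearly local. Since $\mathcal F^0$ is regular, the space
$$\big(\mathcal F^0\cap C_c(\overline D)\big)+\operatorname{span}\{\chi_A:A\in\Pi\}$$
is dense both in $\mathcal F^\Pi$ and in $C(E^\Pi)$. So the form is regular. It is recurrent, since $1\in\mathcal F^\Pi$ and $\mathcal D(1)=0$.

**The process.** Let $W$ be the conservative diffusion given by (F4). We have $\mathcal F^\Pi\cap C_c(\overline D)=\mathcal F^0\cap C_c(\overline D)$, so $(\mathcal F^\Pi)_{\overline D}=\mathcal F^0$. As $\chi_A\notin\mathcal F^0$, no point $\partial_A$ is polar.

By (F2)–(F4), there is therefore a Borel polar set $S\subset\overline D$ with two properties. Its complement is invariant for $W$, and from each point of $\overline D\setminus S$, the process $W$ killed on leaving $\overline D$ has the law of $X$.

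To include the starting points in $S$, define $X^\Pi$ as follows. From $\partial_A$, run $W$. From $x\in\overline D$, run $X$ until time $\zeta$, and then run $W$ from $X_{\zeta-}\in E^\Pi\setminus\overline D$.

This process is conservative, with continuous paths and a Borel transition function. From points outside $S$ it has the law of $W$, by the strong Markov property of $W$. It is also strong Markov. On the event that a stopping time precedes $\zeta$, use the strong Markov property of $X$. On the complementary event, use that of $W$, since the path avoids $S$ from time $\zeta$ on.

As $m(S)=0$, the process $X^\Pi$ is an extension with Dirichlet form $(\mathcal D,\mathcal F^\Pi)$. Together with Proposition 2, this proves (b). Proposition 2 also shows that the extended Dirichlet space of $X^\Pi$ is $\mathcal B^\Pi$.

**The approaching probabilities.** For $X^\Pi$ and $A\in\Pi$, we have $H_{\overline D}\chi_A=\varphi_A$ on $\overline D$. By (F3), $\chi_A-\varphi_A\in\mathcal F^0$, and $\varphi_A$ is $\mathcal D$-orthogonal to $\mathcal F^0$, hence to $H^1_e(D)$. So (5) becomes
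$$\mathcal B^\Pi=H^1_e(D)\oplus\operatorname{span}\{\varphi_A:A\in\Pi\}.$$
This proves (a), apart from uniqueness. It also gives $b(\varphi_A)=\mathbf 1_A$. Taking the partition into singletons, we see that no $\varphi_{\{j\}}$ vanishes identically.

## 6. Proof of (c), and uniqueness

Let $Y$ be an extension on $E$, with form $(\mathcal D,\mathcal F)$ and $\mathcal F=\mathcal F^\Pi$. Put $\Gamma=E\setminus\overline D$.

**The points $e_A$.** For $u\in\mathcal F$ and $A\in\Pi$, let $b_A(u)$ be the value of $b(u)$ on $A$. By Lemma 1, $u-\sum_Ab_A(u)\chi_A$ lies in $\mathcal F^0=\mathcal F_{\overline D}$. Thus
$$\tilde u=\sum_{A\in\Pi}b_A(u)\,\tilde\chi_A\quad\text{q.e. on }\Gamma.\tag{8}$$
In particular, $\sum_A\tilde\chi_A=1$ q.e. on $\Gamma$. Also $\tilde\chi_A\tilde\chi_B=0$ q.e. for $A\ne B$. So, up to a polar set, $\Gamma$ is the disjoint union of the sets $\Gamma_A=\Gamma\cap\{\tilde\chi_A=1\}$.

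By (8), each $\tilde u$ is q.e. constant on $\Gamma_A$. By the separation property in (F1), $\Gamma_A$ consists of a polar set and at most one further point. It is not polar, since otherwise $\chi_A\in\mathcal F_{\overline D}=\mathcal F^0$. Hence $\Gamma_A$ is a polar set together with one non-polar point $e_A$. This defines $E_0$ and $q$, and shows that $E\setminus E_0$ is polar.

**The map $q$.** By (F1) and the choice of the points $e_A$, we have $\chi_A\circ q=\tilde\chi_A$ q.e. Intersecting finitely many nests gives a nest of compact sets $K_n\subset E_0$ on which every $\chi_A\circ q$ is continuous.

The restriction $q|_{K_n}$ is continuous at points of the open set $\overline D$. If $y\to e_A$ within $K_n$, then $y$ leaves every compact subset of $\overline D$, and $\chi_A(q(y))\to1$. This forces $q(y)\to\partial_A$. So $q|_{K_n}$ is a continuous injection of a compact set, and hence a homeomorphism onto its image.

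The compact sets $q(K_n)$ form a nest in $E^\Pi$, because the two forms coincide and $q$ is the identity $m$-a.e. Thus $q$ is a quasi-homeomorphism.

**The laws.** Let $p_t^\Pi$ be the transition operators of $X^\Pi$, and extend functions on $E_0$ by zero. For $g\in C(E^\Pi)$ and $t>0$,
$$p_t(g\circ q)=(p^\Pi_tg)\circ q\quad\text{q.e.},\tag{9}$$
since both sides are quasi-continuous and they agree a.e.

Apply (F2) to the nest $(K_n)$. Choose the polar set $S$ so large that (9) holds outside $S$ for all rational $t>0$ and all $g$ in a countable dense subset of $C(E^\Pi)$. From $y\notin S$, the process $Y$ stays in $E_0\setminus S$, and $q(Y)$ is continuous. By (9) and the Markov property, $q(Y)$ has the same distributions at rational times as $X^\Pi$ started at $q(y)$. So the two laws are equal.

This is already the conclusion in [CF18], with inessential sets $S\subset E$ and $S\cap\overline D\subset E^\Pi$. It covers the starting points $e_A$, since they are not polar.

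Now let $x\in\overline D$ be arbitrary. The expected time that $X$ spends in $S$ is $\mathbf E_x\int_0^\infty(f\mathbf 1_S)(Z_s)\,ds=0$. So there are times $t_k\downarrow0$ with $\mathbf P_x(X_{t_k}\in S)=0$. On the event $\{t_k<\tau_{\overline D}\}$, both $Y$ and $X^\Pi$ run as $X$ up to time $t_k$, and then continue from a point outside $S$. By the Markov property, $Y$ stays in $E_0$ on this event, and the laws of $q(Y)$ and $X^\Pi$ restricted to it agree. Letting $k\to\infty$ proves (c).

**Uniqueness in (a).** Let $Y$ be an extension on $E^\Pi$, and let $\Pi'$ be its partition from (b). Suppose $j\in A\cap A'$, where $A\in\Pi$ and $A'\in\Pi'$. Start $Y$ at a point where $\varphi_{\{j\}}>0$. On the event $\{J=j\}$, the process leaves $\overline D$ at $\partial_A$ by path continuity, and at $e_{A'}$ by (c).

Thus $\partial_A=e_{A'}$ whenever $A$ meets $A'$. The points $\partial_A$ are distinct, and so are the points $e_{A'}$. Hence $\Pi'=\Pi$ and $q$ is the identity. By (c), $Y$ has the law of $X^\Pi$ from every starting point. The theorem is proved. ∎
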